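# A short proof that Liouville quantum gravity metrics are not doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes proved that, for every $\gamma\in(0,2]$, the $\gamma$-Liouville quantum gravity metric almost surely has no quasisymmetric embedding into a doubling metric space. We give a short proof of the full theorem. Its only probabilistic inputs are the axioms defining the metric, the scale and translation invariance of the Gaussian free field, and the Cameron–Martin theorem. It needs no probability estimate, no independence across scales and no tail triviality.

## 1. Introduction

A metric space is *doubling* if, for some $M$, every open ball can be covered by $M$ open balls of half its radius. An injection $F\colon X\to Y$ between metric spaces is a *quasisymmetric embedding* if there is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that
$$
\frac{d_Y(F(x),F(y))}{d_Y(F(x),F(z))}\le \Psi\!\left(\frac{d_X(x,y)}{d_X(x,z)}\right)\qquad\text{for all distinct }x,y,z\in X.
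$$
We write GFF for the Gaussian free field and LQG for Liouville quantum gravity.

**Theorem** (Hughes [H, Theorem 1]). *Let $\gamma\in(0,2]$, let $g$ be a variant of the GFF on a domain $D\subseteq\mathbb C$, and let $\mathfrak d_g$ be its $\gamma$-LQG metric. Almost surely, $(D,\mathfrak d_g)$ has no quasisymmetric embedding into any doubling metric space. In particular, it has none into $\mathbb R^n$, $S^n$, or any complete $n$-dimensional Riemannian manifold of non-negative Ricci curvature, for any $n$.*

### Previous work

Troscheit [T] proved the corresponding result for the Brownian map, which is the case $\gamma=\sqrt{8/3}$. Both he and Hughes find arbitrarily large sets of almost equidistant points, and so do we.

To my knowledge, Hughes's is the only previous proof for general $\gamma$. It has two stages. The first produces an almost equidistant set with positive probability. It confines geodesics to a star-shaped polygon and then shrinks the centre of the star, using two successive perturbations of the field and a chain of auxiliary events and constants. The second stage reaches probability one through the near-independence of the GFF across concentric annuli [GM2, Lemma 3.1].

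For $\gamma<2$, the first stage could be replaced by the support theorem of Contreras Hip and Gwynne [CG], but that is a much harder result. Recent work of Miller and Tian [MT] proves quasisymmetric rigidity of the Brownian map, and refers to [T] for the failure of doubling.

### What is new

The contribution is a proof that avoids both stages. Fix $N\ge2$. For a metric $d$ defined on an open set $W\subseteq\mathbb C$, and for $z\in W$, put
$$
\kappa(d,W)=\sup_{\substack{x_1,\dots,x_N\in W\\ \text{distinct}}}\ \frac{\min_{j\ne k}d(x_j,x_k)}{\max_{j\ne k}d(x_j,x_k)},
\qquad
\kappa_z(d)=\lim_{r\downarrow0}\kappa\big(d,B(z,r)\big),
$$
where $B(z,r)$ is the Euclidean disc. The quantity $\kappa(d,W)$ lies in $[0,1]$, increases with $W$, and is unchanged when $d$ is multiplied by a constant. If $d$ is continuous, the supremum can be taken over rational points, so $\kappa(d,W)$ and $\kappa_z(d)$ are measurable functions of $d$.

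For a whole-plane GFF $h$ and one fixed smooth function $\phi$, the argument is that almost surely
$$
\kappa_z(\mathfrak d_h)\;=\;\kappa_z(\mathfrak d_{h+n\phi})\;=\;\kappa(\mathfrak d_{h+n\phi},\mathbb C)\;\xrightarrow[n\to\infty]{}\;1. \tag{$*$}
$$
The first equality holds because a continuous weight is nearly constant near $z$. The second holds for $n=0$ by scale invariance, and hence for all $n$ by Cameron–Martin. The limit is deterministic: a large weight on $N$ disjoint discs pulls $N$ long fingers out of the plane.

Two ingredients are familiar. Adding a bump function is a standard device [DDG, §4.1], which Hughes also uses. The observation that a monotone quantity with a scale-invariant law cannot depend on the scale appears in Beffara's zero–one law for SLE [B]; see [GPS] for scaling arguments of this kind in LQG. The new step is to apply Cameron–Martin to the resulting *almost sure identity*, instead of to an event of positive probability. There is then nothing to upgrade to probability one.

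## 2. Definitions and standard facts

**Weighted metrics.** Call a metric $d$ on a domain $D$ *admissible* if it is a length metric inducing the Euclidean topology. For a subdomain $U\subseteq D$ and a continuous $f\colon U\to\mathbb R$, set
$$
(e^f\cdot d)^U(x,y)=\inf_P\int_0^{\operatorname{len}(P;d)}e^{f(P(s))}\,ds .
$$
The infimum is over paths in $U$ from $x$ to $y$ of finite $d$-length, parametrized by $d$-length. We omit $U$ when $U=D$. Taking $f=0$ gives the *internal metric* $d^U$.

**The field.** Throughout, $h$ is a whole-plane GFF with average zero on the unit circle, and $h_r(z)$ is its average on $\partial B(z,r)$. We use two basic facts (see [MS, §2.2]).

- **(G1) Invariance.** For $r>0$ and $z\in\mathbb C$, the field $h(r\,\cdot+z)-h_r(z)$ has the law of $h$.
- **(G2) Cameron–Martin.** If $\phi\in C_c^\infty(\mathbb C)$ vanishes on the unit circle, then the law of $h+\phi$ is absolutely continuous with respect to that of $h$.

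**The metric.** The $\gamma$-LQG metric is a measurable map $g\mapsto\mathfrak d_g$ defined by the following axioms, in which $\xi,Q>0$ are constants depending on $\gamma$. They hold whenever $g$ is $h$ plus a random continuous function.

- **(M1) Length space.** Almost surely, $\mathfrak d_g$ is admissible on $\mathbb C$.
- **(M2) Locality.** For each fixed domain $U$, the metric $\mathfrak d_g^U$ is almost surely a measurable function of $g|_U$.
- **(M3) Weyl scaling.** Almost surely, $\mathfrak d_{g+f}=e^{\xi f}\cdot\mathfrak d_g$ for all continuous $f\colon\mathbb C\to\mathbb R$.
- **(M4) Coordinate change.** For fixed $r>0$ and $z\in\mathbb C$, almost surely $\mathfrak d_g(ru+z,rv+z)=\mathfrak d_{g(r\cdot+z)+Q\log r}(u,v)$ for all $u,v$.

Such a map exists by [GM1, Theorem 1.2] when $\gamma<2$, and by [DG1, §1.3] and [DG2, Theorem 1.7] when $\gamma=2$.

**Variants.** Other fields and their metrics are related to these by local absolute continuity [GM1, Remark 1.5], which is also how they are treated in [H]. We need this relation on only one disc. Precisely, all we use about a *variant* $g$ on $D$ and its metric is the following.

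- **(V)** For some disc $U\subseteq D$ and some random continuous $f\colon\mathbb C\to\mathbb R$, which may depend on $h$, the law of $g|_U$ is absolutely continuous with respect to that of $(h+f)|_U$. The metric $\mathfrak d_g$ is almost surely admissible on $D$, and $\mathfrak d_g^U$ is the same function of $g|_U$ as $\mathfrak d_{h+f}^U$ is of $(h+f)|_U$ in (M2).

This covers the whole-plane GFF and the GFF with zero, free or mixed boundary conditions. It allows any additive normalization, added continuous functions, logarithmic singularities away from $U$, and absolutely continuous changes of law.

## 3. Two deterministic lemmas

**Lemma 1.** *Let $d$ be admissible on $D$, let $U\subseteq D$ be a subdomain, and let $f\colon U\to\mathbb R$ be continuous. Then $d'=(e^f\cdot d)^U$ is a finite metric inducing the Euclidean topology on $U$, and $\kappa_z(d')=\kappa_z(d)$ for every $z\in U$.*

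*Proof.* Fix $z\in U$ and $\varepsilon>0$. Choose $\rho>0$ so that the $d$-ball of radius $3\rho$ about $z$ lies in $U$ and $|f-f(z)|\le\varepsilon$ on it. Suppose $d(x,z)<\rho$ and $d(y,z)<\rho$. Then $d(x,y)<2\rho$, and any path from $x$ stays in that ball for its first $2\rho$ units of length. Hence
$$
e^{f(z)-\varepsilon}d(x,y)\le d'(x,y)\le e^{f(z)+\varepsilon}d(x,y). \tag{1}
$$
For the lower bound, integrate over the first $d(x,y)$ units of any path from $x$ to $y$. For the upper bound, use paths of nearly minimal length.

The same reasoning gives $d'(z,y)\ge e^{f(z)-\varepsilon}\rho$ when $d(z,y)\ge\rho$. With (1), this shows that $d'$ separates points and induces the Euclidean topology. The classes of points at finite $d'$-distance from one another are open, and $U$ is connected, so $d'$ is finite.

Finally, (1) shows that $\kappa_z(d')$ and $\kappa_z(d)$ differ by a factor of at most $e^{2\varepsilon}$. Let $\varepsilon\to0$. ∎

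**Lemma 2.** *There is $\phi\in C_c^\infty(\mathbb C)$, depending only on $N$ and vanishing on the unit circle, such that for every admissible $d$ on $\mathbb C$,*
$$
\kappa(e^{t\phi}\cdot d,\mathbb C)\to1\qquad\text{as }t\to\infty .
$$

*Proof.* Consider the disjoint discs $B_j=B(3j,1)$ for $1\le j\le N$, and let $S$ be the union of their boundary circles. Choose a smooth $\phi$ that equals $1$ on each $B(3j,\frac13)$ and vanishes on the connected open set
$$
V=\mathbb C\setminus\bigcup_{j=1}^N\overline{B(3j,\tfrac12)}.
$$
Write $d_t=e^{t\phi}\cdot d$. By Lemma 1, $d_t$ and $d^V$ are finite and continuous. In particular, the compact set $S\subset V$ has finite $d^V$-diameter $L$. Since $\phi=0$ on $V$, the $d_t$-diameter of $S$ is at most $L$ for every $t$.

On the other hand,
$$
d_t(3j,S)\ge e^{t}\,d\big(3j,\partial B(3j,\tfrac13)\big)\to\infty .
$$
Fix $R>0$. For all large $t$, the intermediate value theorem gives points $x_j\in B_j$ with $d_t(x_j,S)=R$. For $j\ne k$ we have
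$$
2R\le d_t(x_j,x_k)\le 2R+L .
$$
The lower bound holds because every path from $x_j$ to $x_k$ meets $S$. The upper bound is the triangle inequality. Thus $\liminf_{t\to\infty}\kappa(d_t,\mathbb C)\ge 2R/(2R+L)$. Let $R\to\infty$. ∎

## 4. Proof of the theorem

**Proposition 3.** *For each $N\ge2$ and $z\in\mathbb C$, almost surely $\kappa_z(\mathfrak d_h)=1$.*

*Proof.* For $r>0$, let $h'=h(r\,\cdot+z)-h_r(z)$. By (M4) and (M3), almost surely
$$
\mathfrak d_h(ru+z,rv+z)=r^{\xi Q}e^{\xi h_r(z)}\,\mathfrak d_{h'}(u,v)\qquad\text{for all }u,v.
$$
So $\kappa(\mathfrak d_h,B(z,r))=\kappa(\mathfrak d_{h'},B(0,1))$, and by (G1) its expectation does not depend on $r$.

Let $r\to0$ and $r\to\infty$. Bounded convergence gives $\mathbb E\,\kappa_z(\mathfrak d_h)=\mathbb E\,\kappa(\mathfrak d_h,\mathbb C)$. Since $\kappa_z(\mathfrak d_h)\le\kappa(\mathfrak d_h,\mathbb C)$, it follows that
$$
\kappa_z(\mathfrak d_h)=\kappa(\mathfrak d_h,\mathbb C)\qquad\text{almost surely.} \tag{2}
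$$

Take $\phi$ from Lemma 2. By (G2), almost surely (2) also holds with $h+n\phi$ in place of $h$, for every $n\in\mathbb N$. By (M3), $\mathfrak d_{h+n\phi}=e^{\xi n\phi}\cdot\mathfrak d_h$. Therefore, almost surely,
$$
\kappa_z(\mathfrak d_h)\overset{\text{Lemma 1}}{=}\kappa_z(\mathfrak d_{h+n\phi})\overset{(2)}{=}\kappa(\mathfrak d_{h+n\phi},\mathbb C)\xrightarrow[n\to\infty]{\text{Lemma 2}}1 .
$$
The left side does not depend on $n$, so it equals $1$. ∎

The remaining deductions are routine and follow the same lines as in [T, H].

**Passing to a variant.** Let $g$, $U$ and $f$ be as in (V), and fix $z\in U$. By (M3), two applications of Lemma 1, and Proposition 3, almost surely
$$
\kappa_z(\mathfrak d_{h+f}^U)=\kappa_z(\mathfrak d_{h+f})=\kappa_z(\mathfrak d_h)=1 .
$$
By (V), the law of $\mathfrak d_g^U$ is absolutely continuous with respect to that of $\mathfrak d_{h+f}^U$. Using Lemma 1 once more, we get $\kappa_z(\mathfrak d_g)=\kappa_z(\mathfrak d_g^U)=1$ almost surely. Intersecting over $N$ gives the following.

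> Almost surely, for every $N\ge2$ and $\delta>0$, every neighbourhood of $z$ contains $N$ points whose mutual $\mathfrak d_g$-distances are within a factor $1+\delta$ of each other.

**Excluding embeddings.** Work on this event. Suppose that $F$ is a $\Psi$-quasisymmetric embedding of $(D,\mathfrak d_g)$ into a space with doubling constant $M$. Put $H=\max\{1,\Psi(2)\}$ and choose $k\in\mathbb N$ with $2^k\ge4H^2$. Take a set $A\subset D$ of $N>M^k$ points whose mutual distances are within a factor $2$ of each other, and let $\Delta=\operatorname{diam}F(A)$.

By quasisymmetry, two distances in $F(A)$ that share an endpoint have ratio at most $H$. Hence any two distances have ratio at most $H^2$, and distinct points of $F(A)$ are at least $\Delta/H^2$ apart.

But $F(A)$ lies in an open ball of radius $2\Delta$, so it is covered by $M^k$ open balls of radius $2^{1-k}\Delta\le\Delta/(2H^2)$. Each of these contains at most one point of $F(A)$. This contradicts $N>M^k$.

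**The listed targets are doubling.** The spaces $\mathbb R^n$ and $S^n$ are examples of complete $n$-manifolds of non-negative Ricci curvature. In any such manifold, the Bishop–Gromov inequality says that metric balls satisfy $\operatorname{vol}\mathcal B(y,\lambda s)\le\lambda^n\operatorname{vol}\mathcal B(y,s)$ for $\lambda\ge1$.

Take a maximal set of points $y\in\mathcal B(x,r)$ with mutual distances at least $r/2$. The balls $\mathcal B(y,r/2)$ cover $\mathcal B(x,r)$. The balls $\mathcal B(y,r/4)$ are disjoint subsets of $\mathcal B(x,5r/4)$, which is contained in each $\mathcal B(y,9r/4)$. So there are at most $9^n$ such points, and the manifold is doubling. This completes the proof of the theorem. ∎

## References

[B] V. Beffara, *The dimension of the SLE curves*, Ann. Probab. 36 (2008), 1421–1452.

[CG] A. A. Contreras Hip and E. Gwynne, *A support theorem for exponential metrics of log-correlated Gaussian fields in arbitrary dimension*, arXiv:2305.15588.

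[DDG] J. Ding, J. Dubédat and E. Gwynne, *Introduction to the Liouville quantum gravity metric*, Proc. ICM 2022, Vol. 6, 4212–4244.

[DG1] J. Ding and E. Gwynne, *Uniqueness of the critical and supercritical Liouville quantum gravity metrics*, Proc. Lond. Math. Soc. 126 (2023); arXiv:2110.00177.

[DG2] J. Ding and E. Gwynne, *The critical Liouville quantum gravity metric induces the Euclidean topology*, arXiv:2108.12067.

[GM1] E. Gwynne and J. Miller, *Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$*, Invent. Math. 223 (2021), 213–333.

[GM2] E. Gwynne and J. Miller, *Local metrics of the Gaussian free field*, Ann. Inst. Fourier 70 (2020).

[GPS] E. Gwynne, J. Pfeffer and S. Sheffield, *Geodesics and metric ball boundaries in Liouville quantum gravity*, Probab. Theory Related Fields 182 (2022), 905–954.

[H] L. Hughes, *Liouville quantum gravity metrics are not doubling*, Electron. Commun. Probab. 29 (2024); arXiv:2312.12089.

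[MS] J. Miller and S. Sheffield, *Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees*, Probab. Theory Related Fields 169 (2017).

[MT] J. Miller and Y. Tian, *Quasisymmetric rigidity of the Brownian sphere*, arXiv:2606.10973.

[T] S. Troscheit, *On quasisymmetric embeddings of the Brownian map and continuum trees*, Probab. Theory Related Fields 179 (2021); arXiv:1912.07291.
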